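\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\Kh_{\mathrm{red}}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\SHI}{\mathit{SHI}}
\newcommand{\lk}{\operatorname{lk}}

\title{Hopf link detection from the rank inequality for knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin, Sivek, and Xie's theorem that Khovanov homology detects the Hopf links. By twisting a band, we deduce it from Kronheimer and Mrowka's original results on knots and sutured manifolds, without using any Floer homology theory for links.
\end{abstract}

\maketitle

Kronheimer and Mrowka \cite{km-unknot} showed that Khovanov homology \cite{khovanov} detects the unknot, by proving that the rank of the reduced group $\Khr(K)$ bounds the dimension of the instanton homology of a knot $K$. The purpose of this note is to show that their inequality for knots also suffices to detect the oriented Hopf links $H_\pm$ of linking number $\pm1$. We reprove the following.

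\begin{theorem}[Baldwin--Sivek--Xie \cite{bsx}] \label{thm:main}
Fix $H\in\{H_+,H_-\}$ and $R\in\{\Z,\Z/2\Z\}$. If an oriented link $L\subset S^3$ admits a bigraded isomorphism $\Kh(L;R)\cong\Kh(H;R)$, or a bigraded isomorphism $\Khr(L;R)\cong\Khr(H;R)$ for some choice of base point, then $L$ is isotopic to $H$.
\end{theorem}

The proof in \cite{bsx} supplements Kronheimer and Mrowka's work with the link splitting spectral sequence \cite{batson-seed}, the module structure on $\Khr$, Xie's spectral sequence for pointed links \cite{xie}, and genus detection for the instanton homology of links. Dowlin \cite{dowlin} observed that the link version of his spectral sequence gives another proof, which relies on the detection properties of knot Floer homology for links (see \cite{ni,kim}). The theorem is also a case of Xie and Zhang's classification \cite{xie-zhang}, which uses annular instanton homology. Each of these arguments bounds a Floer homology group of $L$ and then extracts topology from a grading on that group.

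We need none of these additional tools, and no fiberedness detection. We join the components of $L$ by a band with $m$ full twists, apply Kronheimer and Mrowka's inequality to the resulting knot, and let $m\to\infty$. This shows that $L$ bounds an annulus. The same inequality, applied to a cable, then shows that the annulus is unknotted. Some input as strong as unknot detection is unavoidable, since Theorem~\ref{thm:main} for $H_+\#K$ implies that $\Khr(K;\Z/2\Z)$ detects the unknot.

The aim of finding an annulus comes from \cite{bsx}, as does the appearance of the linking number as a difference of two squares in our last proof. Skein sequences have been applied to twisted bands by several authors, including \cite{hedden-watson,lambert-cole,wang}. The new step is Proposition~\ref{prop:growth}, which uses such a family to pass from knots to links.

Let $\F=\Z/2\Z$ and $\kappa(L)=\dim_\F\Khr(L;\F)$. This equals $\frac12\dim_\F\Kh(L;\F)$ by \cite[Corollary~3.2.C]{shumakovitch}, and it depends on neither the base point nor the orientation. If $L_0$ and $L_1$ are the two smoothings of a crossing of $L$, then the skein exact sequence gives
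\begin{equation} \label{eq:skein}
\kappa(L)\le\kappa(L_0)+\kappa(L_1).
\end{equation}
We first record everything we need from the hypothesis.

\begin{proposition} \label{prop:numerics}
If $L$ and $H$ are as in Theorem~\ref{thm:main}, then $\kappa(L)=2$, and $L$ is a two-component link with $\lk(L)=\lk(H)$.
\end{proposition}

\begin{proof}
By universal coefficients we may take $R=\F$. Then $\kappa(L)=\kappa(H)=2$, and taking Euler characteristics shows that the Jones polynomials $V_L$ and $V_H$ agree. An $r$-component link has $V(1)=(-2)^{r-1}$, and a two-component link has $V'(1)=-3\lk$; these standard identities follow by evaluating the relation $t^{-1}V_+-tV_-=(t^{1/2}-t^{-1/2})V_0$ and its derivative at $t=1$.
\end{proof}

We now state the results we use from Floer theory. Let $S\subset S^3$ be a compact, connected, oriented surface with nonempty boundary. The exterior of $S\times[-1,1]$, with sutures $\partial S\times\{0\}$, is a balanced sutured manifold $S^3(S)$. We write
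\[ s(S)=\dim\SHI(S^3(S)) \]
for the dimension of its sutured instanton homology. All Alexander polynomials have the Conway normalization, and $c_j(K)$ denotes the coefficient of $t^j$ in $\Delta_K(t)$.

\begin{theorem}[Kronheimer--Mrowka \cite{km-excision,km-alexander,km-unknot}] \label{thm:km}
The following hold.
\begin{enumerate}
\item[(a)] If $K\subset S^3$ is a knot of genus $g\ge1$ and $S$ is a genus-$g$ Seifert surface for $K$, then
\[ |c_g(K)|\le s(S)\le\kappa(K)-\sum_{|j|<g}|c_j(K)|. \]
\item[(b)] A taut balanced sutured manifold has nonzero $\SHI$.
\item[(c)] For balanced sutured manifolds, $\dim\SHI$ is multiplicative under disjoint union. It does not increase under decomposition along a disk whose boundary crosses the sutures, and it is unchanged if the disk is a product disk.
\end{enumerate}
\end{theorem}

Part (a) combines three properties of the instanton knot homology $\KHI(K)=\bigoplus_j\KHI(K,j)$. Its total dimension is at most $\operatorname{rank}\Khr(K;\Z)\le\kappa(K)$ \cite[Corollary~1.3 and Proposition~1.4]{km-unknot}; the summand $\KHI(K,j)$ has Euler characteristic $\pm c_j(K)$ \cite{km-alexander,lim}; and $\KHI(K,g)\cong\SHI(S^3(S))$ \cite[proof of Proposition~7.16]{km-excision}. Part (b) is \cite[Theorem~7.12]{km-excision}, and part (c) lists decomposition properties from \cite[\S\S6--7]{km-excision}; see in particular Proposition~7.11 there.

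If $S$ is a minimal genus Seifert surface for a knot, or for a two-component link with nonzero linking number, then $S^3(S)$ is taut and so $s(S)\ge1$. (In the second case every Seifert surface is connected, so $S$ has maximal Euler characteristic.) We can amplify this bound by plumbing. Let $A_m$ be an unknotted annulus with $m$ full twists.

\begin{proposition} \label{prop:plumbing}
If $S'$ is a plumbing of $S$ and $A_m$, where $m\ge1$, then $s(S')\ge m\,s(S)$.
\end{proposition}

\begin{proof}
We use two standard decompositions due to Gabai \cite{gabai-murasugi,gabai-fibred}; compare \cite[Corollary~8.8]{juhasz}. The sphere defining the plumbing meets $S'$ in a square. The rest of this sphere is a disk in $S^3(S')$ which crosses the sutures four times. Suitably oriented, it decomposes $S^3(S')$ into $S^3(S)\sqcup S^3(A_m)$. Hence $s(S')\ge s(S)\,s(A_m)$ by Theorem~\ref{thm:km}(c).

To bound $s(A_m)$, plumb a Hopf band onto $A_m$ to get the usual genus-one Seifert surface $T$ of a twist knot. Its Seifert matrix is triangular with diagonal entries $\pm m$ and $\pm1$, so $|c_1(\partial T)|=m$, and in particular $T$ has minimal genus. The product disk in the complement of the Hopf band decomposes $S^3(T)$ into $S^3(A_m)$. Parts (c) and (a) of Theorem~\ref{thm:km} now give $s(A_m)=s(T)\ge m$.
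\end{proof}

Next, let $L$ be an oriented two-component link with nonzero linking number and Seifert genus $g$. Put $z=t^{1/2}-t^{-1/2}$ and define integers $a_j$ by
\[ z\,\Delta_L(t)=\sum_j a_jt^j. \]
Recall that $\Delta_L$ is an odd polynomial in $z$, of degree at most $2g+1$, whose linear coefficient is $\lk(L)$ \cite[Chapters~6 and~8]{lickorish}. Thus $z\Delta_L$ is symmetric in $t$ and vanishes at $t=1$, and we can write it as $\sum_{j=1}^{g+1}a_j(t^j-2+t^{-j})$. Since $(t^j-2+t^{-j})/z^2\to j^2$ as $t\to1$, we have
\begin{equation} \label{eq:conway}
a_{-j}=a_j,\qquad a_0=-2\sum_{j=1}^{g+1}a_j,\qquad \lk(L)=\sum_{j=1}^{g+1}j^2a_j.
\end{equation}

\begin{proposition} \label{prop:growth}
Every oriented two-component link $L$ with nonzero linking number and Seifert genus $g$ satisfies
\[ 1+\sum_{|j|\le g}|a_j|\le2\kappa(L). \]
\end{proposition}

\begin{proof}
Choose a genus-$g$ Seifert surface $\Sigma$ for $L$ and a properly embedded arc in $\Sigma$ joining its two boundary components. For $m\ge0$, let $\Sigma_m$ be the result of plumbing $A_m$ onto $\Sigma$ along this arc. In other words, $\Sigma_m$ is the union of $\Sigma$ and a band which runs just above the arc and has $m$ full twists. The band joins different components of $L$, so $K_m=\partial\Sigma_m$ is a knot and $\Sigma_m$ has genus $g+1$. For $m\ge1$, the surface $\Sigma_m$ has minimal genus because it is a plumbing of minimal genus surfaces \cite{gabai-murasugi}, and $s(\Sigma_m)\ge m$ by Proposition~\ref{prop:plumbing}.

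Draw the twists as $2m$ consecutive crossings between the edges of the band. At any one of them, the oriented smoothing cuts the band and leaves $L$, the other smoothing removes a half twist, and a crossing change removes a full twist. Removing the half twists one at a time with \eqref{eq:skein}, and the full twists one at a time with the Conway skein relation, we get
\[ \kappa(K_m)\le\kappa(K_0)+2m\,\kappa(L),\qquad \Delta_{K_m}=\Delta_{K_0}\pm m\,z\Delta_L. \]
Theorem~\ref{thm:km}(a), applied to $K_m$ and $\Sigma_m$, therefore gives
\[ m+\sum_{|j|\le g}\big|c_j(K_0)\pm m\,a_j\big|\le\kappa(K_0)+2m\,\kappa(L) \]
for all $m\ge1$. Divide by $m$ and let $m\to\infty$.
\end{proof}

It remains to see what this says when $\kappa(L)=2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:numerics}, the link $L$ has two components, $|\lk(L)|=1$, and $\kappa(L)=2$. Let $g$ be its Seifert genus. Proposition~\ref{prop:growth} gives $\sum_{|j|\le g}|a_j|\le3$, which by \eqref{eq:conway} means that
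\[ |a_1+\dots+a_{g+1}|+|a_1|+\dots+|a_g|\le1. \]
Suppose that $a_k\ne0$ for some $k$ with $1\le k\le g$. Then $a_k=\pm1$ is the only nonzero term among $a_1,\dots,a_g$, and $a_{g+1}=-a_k$. By \eqref{eq:conway} we would have $|\lk(L)|=(g+1)^2-k^2\ge3$, which is false. So there is no such $k$, and $1=|\lk(L)|=(g+1)^2|a_{g+1}|$. Hence $g=0$.

Let $C$ be the core of an annulus bounded by $L$. As $|\lk(L)|=1$, the unoriented link $L$ is the $(2,2\epsilon)$-cable of $C$ for some $\epsilon=\pm1$. Adding a half twist to the annulus turns its boundary into the $(2,3\epsilon)$-cable $J$ of $C$. One smoothing of the new crossing is $L$. The other is an unknot, since it bounds the disk obtained by cutting the annulus. Thus $\kappa(J)\le3$ by \eqref{eq:skein}. The classical cabling formulas (\cite{schubert} and \cite[Theorem~6.15]{lickorish}) say that
\[ g(J)=2g(C)+1,\qquad \Delta_J(t)=(t-1+t^{-1})\,\Delta_C(t^2), \]
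and parts (a) and (b) of Theorem~\ref{thm:km} give
\begin{equation} \label{eq:cable}
\sum_{|j|\le2g(C)}|c_j(J)|\le2.
\end{equation}

The even-degree part of $\Delta_J(t)$ is $-\Delta_C(t^2)$, and all of it lies in the range of this sum. So $\Delta_C$ has at most two nonzero coefficients. It is symmetric with $\Delta_C(1)=1$, so its constant term is odd and its other terms come in pairs; hence $\Delta_C=1$. Now $\Delta_J=t-1+t^{-1}$, which violates \eqref{eq:cable} unless $g(C)=0$. Therefore $C$ is the unknot and $L$ is a Hopf link. An oriented Hopf link is determined by its linking number, so $L$ is isotopic to $H$.
\end{proof}

\end{document}
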